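\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\title{Decomposing a Doubly Labelled Graph into Rooted Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an Eulerian graph with a vertex $b$ and two labellings of its edges by binary vectors. Among all partitions of $E(G)$ into $\deg(b)/2$ closed trails through $b$, how many trails can be non-zero in both labellings? We answer this question with an exact min-max theorem, which unifies rooted decompositions of signed graphs with two-commodity flows in Eulerian graphs.

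For two signatures the problem is solvable in polynomial time, and for three it is NP-hard. The same reduction shows that Karzanov's condition on a demand graph does not make Eulerian path packing tractable, unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

We give an exact min-max formula for the problem below. Graphs are finite and may have loops and parallel edges. A \emph{circuit} is a closed trail. A \emph{flooding} of an Eulerian graph with a root vertex $b$ is a partition of its edges into $\deg(b)/2$ circuits which begin and end at $b$. A \emph{labelling} gives each edge a \emph{weight} in a group $\mathbb{Z}_2^k$, and it is a \emph{signature} if $k=1$. The weight of a trail is the sum of the weights of its edges.

\begin{problem}\label{prob}
Given a rooted Eulerian graph with two labellings, what is the largest number of circuits in a flooding which have non-zero weight in both?
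\end{problem}

McCarty~\cite{McCarty} solved the case of a single signature, motivated by the structure theory of vertex-minors, and announced an extension to a single labelling by any group in joint work with Geelen and Wollan. Barabash, Geelen, McCarty, McFarland, and Wollan~\cite{BGMMW} recently gave an algorithm for one signature. They also allow ``free'' edges, which make a circuit count whatever its weight.

A second labelling turns this into a multicommodity problem. Suppose that only edges at $b$ have non-zero weights, and regard these edges as leading to terminals. Then one labelling gives the free multiflow problem of Lov\'asz and Cherkassky. Two labellings give the two-commodity problem of Rothschild and Whinston~\cite{RW} and the ``bistable'' multiflow problems of Karzanov and Lomonosov~\cite{KL}; see Frank, Karzanov, and Seb\H{o}~\cite{FKS}. Once weights are allowed on all edges, related packing problems are mostly understood through approximate duality. Examples are the doubly non-zero cycles of Huynh, Joos, and Wollan~\cite{HJW} and odd trails between two vertices~\cite{IS}.

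Our main result, Theorem~\ref{thm:main}, shows that floodings have an exact duality for two arbitrary labellings. Its proof also gives an algorithm for signatures, and two is the limit.

\begin{theorem}\label{thm:complexity}
Given a rooted Eulerian graph with two signatures, a flooding with the most circuits that are non-zero in both can be found in polynomial time. With three signatures, it is NP-complete to decide whether some flooding has every circuit non-zero in all three.
\end{theorem}

The hardness proof also bears on an older question. Fix a \emph{demand graph} $H$, whose vertices are called terminals. The \emph{Eulerian path packing problem} for $H$ asks for the maximum number of edge-disjoint paths between terminals adjacent in $H$, in a graph whose non-terminal vertices have even degree. We say that $H$ satisfies \emph{Karzanov's condition}~\cite{Karzanov} if $A\cap B=B\cap C=A\cap C$ for any three distinct, pairwise intersecting, maximal stable sets $A,B,C$ of $H$. As Lomonosov~\cite{Lomonosov} records, the problem is NP-hard when the condition fails, and the remaining cases were open apart from those governed by cuts. He proved a min-max theorem for the first open case. We show that no polynomial algorithm covers them all, unless $\mathrm{P}=\mathrm{NP}$.

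\begin{theorem}\label{thm:karzanov}
Let $H$ consist of two disjoint triangles and one edge between them. Then $H$ satisfies Karzanov's condition, and the Eulerian path packing problem for $H$ is NP-hard.
\end{theorem}

Our main tool has two further consequences. The second condition in the first of them is the one characterized in~\cite{McCarty}.

\begin{corollary}\label{cor:trails}
Let $G$ be a connected graph in which distinct vertices $s$ and $t$ have degree $k$ and all other degrees are even. Then $E(G)$ can be partitioned into $k$ trails of odd length from $s$ to $t$ if and only if $G$ has $k$ edge-disjoint paths from $s$ to $t$, and the graph obtained by identifying $s$ and $t$ to a root has a flooding whose circuits all have odd length.
\end{corollary}

The other extends a conjecture of M\'a\v{c}ajov\'a and \v{S}koviera, proved in~\cite{McCarty}, to digraphs.

\begin{corollary}\label{cor:digraph}
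Let $D$ be a connected digraph with an odd number of vertices in which every in-degree and out-degree is $\ell\geq1$. Then the arcs of $D$ can be partitioned into $\ell$ directed circuits of odd length through a common vertex.
\end{corollary}

We do not resolve the well-quasi-ordering and structure conjectures which motivated~\cite{McCarty}, and we do not classify all demand graphs.

Section~\ref{sec:minmax} states the min-max theorem. Section~\ref{sec:matroid} shows that two flooding problems can be optimized simultaneously and deduces a matroid. Section~\ref{sec:proof} completes the proof, and Section~\ref{sec:cor} proves the four results above.

\section{The min-max theorem}\label{sec:minmax}

\subsection*{Preliminaries}
Throughout, $G$ is \emph{Eulerian} (connected, with all degrees even), $b$ is its root, and $d=\deg(b)/2$. For $X\subseteq V(G)$, the sets $E(X)$ and $\delta(X)$ consist of the edges with both ends and with exactly one end in $X$. No circuit of a flooding visits $b$ internally, and we ignore the directions of circuits. A \emph{passage} of a flooding at $v\neq b$ is a pair of half-edges at $v$ which are consecutive on a circuit. A flooding is determined by its passages. If $b\in X$, then cutting the circuits at every visit to $X$ gives trails called \emph{$X$-segments}.

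To \emph{shift} a labelling by $\alpha$ at $v\neq b$, add $\alpha$ to the weight of each non-loop edge at $v$. A \emph{shifting} is the result of a sequence of these operations. It preserves the weight of every circuit.

We call $G$ \emph{tidy} if
\begin{enumerate}
\item[(T1)] every set $S\subseteq V(G)-\{b\}$ with $|\delta(S)|=2$ consists of vertices of degree two, and
\item[(T2)] every edge has an end which is $b$ or has degree two.
\end{enumerate}
Nothing is lost by assuming this. If $b\notin S$ and $|\delta(S)|=2$, then every flooding traverses $E(S)\cup\delta(S)$ as a single subtrail, so these edges can be replaced by one edge with their total weight. Do this as long as possible, and then subdivide every edge, giving one of its halves weight zero. The result is tidy, and Problem~\ref{prob} has the same answer.

\subsection*{Theorem statement}
Let $\gamma_1$ and $\gamma_2$ be labellings of $G$. A circuit is \emph{good} if it is non-zero in both, and $\nu(G,\gamma_1,\gamma_2,b)$ is the maximum number of good circuits in a flooding.

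For a labelling $\gamma$, a set $Y\subseteq V(G)-\{b\}$ is \emph{$\gamma$-odd} if there is a group element $g$ so that every edge of $E(Y)\cup\delta(Y)$ has weight $0$ or $g$, and the number of these edges with non-zero weight differs in parity from $|\delta(Y)|/2$. In that case, whenever $E(Y)\cup\delta(Y)$ is partitioned into $|\delta(Y)|/2$ trails, one of the trails has weight zero.

A \emph{certificate} consists of disjoint sets $X_1,X_2\subseteq V(G)-\{b\}$ and shiftings $\gamma_1',\gamma_2'$ of $\gamma_1,\gamma_2$. Put $X=X_1\cup X_2\cup\{b\}$.
\begin{itemize}
\item An edge $e\in E(X)$ is \emph{cheap} if, for some $i$, both its ends are in $X_i\cup\{b\}$ and $\gamma_i'(e)=0$. Otherwise it is \emph{expensive}. We write $\mathrm{ex}$ for the number of expensive edges.
\item A component of $G-X$ is \emph{odd} if, for some $i$, its vertex-set is $\gamma_i'$-odd and has no neighbour in $X_{3-i}$. We write $\mathrm{odd}$ for the number of odd components.
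\end{itemize}

\begin{theorem}\label{thm:main}
For any tidy Eulerian graph $G$ with root $b$ and labellings $\gamma_1,\gamma_2$,
\[
\nu(G,\gamma_1,\gamma_2,b)=\min\left(\mathrm{ex}+\tfrac12|\delta(X)|-\mathrm{odd}\right),
\]
where the minimum ranges over all certificates.
\end{theorem}

One inequality is a direct count.

\begin{lemma}\label{lem:easy}
For every certificate, $\nu(G,\gamma_1,\gamma_2,b)\leq \mathrm{ex}+\frac12|\delta(X)|-\mathrm{odd}$.
\end{lemma}
\begin{proof}
Fix a flooding. Say that an $X$-segment has \emph{type $i$} if its ends are in $X_i\cup\{b\}$ and its $\gamma_i'$-weight is zero. The segments are the edges of $E(X)$ and $|\delta(X)|/2$ trails through components of $G-X$. Each cheap edge has a type, and so does some segment through each odd component. Thus at most $\mathrm{ex}+\frac12|\delta(X)|-\mathrm{odd}$ segments have no type. Consecutive segments of a circuit meet in $X_1\cup X_2$. So if all segments of a circuit have a type, then they have a common type, and the circuit is not good.
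\end{proof}

\subsection*{Proof outline}
Each labelling defines a matroid on $E(G)$, whose independent sets pick edges from distinct zero circuits of an optimal flooding. We show that any two labellings have a common optimal flooding. To obtain many good circuits, we then want their zero circuits to coincide as often as possible, and this is a matroid intersection problem. Its dual splits the edges between two problems with one labelling each, and we combine their certificates.

The strategy of ``locking'' followed by intersection is that of Frank, Karzanov, and Seb\H{o}~\cite{FKS} for multiflows. The majority argument behind our locking lemma and the idea of a flooding matroid are McCarty's~\cite{McCarty}, and free edges come from~\cite{BGMMW}.

\section{Locking and the flooding matroid}\label{sec:matroid}

Suppose that $\{h_1,h_2\}$ and $\{h_3,h_4\}$ are passages at the same vertex on distinct circuits. Replacing them by either of the other two pairings of $h_1,\dots,h_4$ gives another flooding. We call these the two \emph{switches}. A family of floodings is \emph{switchable} if, for every member and every such pair of passages, at least one switch is in the family. It is \emph{closed} if membership depends only on the edge-sets of the circuits.

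It helps to reduce to \emph{subquartic} graphs, where every vertex but the root has degree at most four. For each $v\neq b$ of degree $2m\geq4$, put the half-edges at $v$ in positions $1,\dots,2m$. To insert a \emph{crossing} on positions $i$ and $j$, move those two half-edges to a new vertex $w$, and add two new edges from $w$ to $v$ which take over the positions. Two trails through $w$ can then keep or exchange their positions. Insert $O(m^2)$ crossings, as in bubble sort, so that every permutation can be realized. Finally, split $v$ into a vertex $v^\circ$ with positions $1,\dots,4$ and vertices of degree two with positions $\{5,6\},\{7,8\},\dots$. New edges get weight zero. We call the resulting graph $G^\circ$ the \emph{expansion} of $G$.

Omitting the new edges projects each flooding of $G^\circ$ to a flooding of $G$. Conversely, every flooding of $G$ is such a projection, and any two prescribed passages at $v$ can be sent through $v^\circ$.

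\begin{lemma}[Locking]\label{lem:lock}
If $\A$ and $\B$ are non-empty switchable families of floodings of $G$, and $\A$ is closed, then $\A\cap\B\neq\emptyset$.
\end{lemma}
\begin{proof}
The two switches at a vertex of $G^\circ$ project to the two switches of a pair of passages in $G$. So the preimages of $\A$ and $\B$ satisfy the same hypotheses, and we may assume that $G$ is subquartic. Choose $\C\in\A$ and $\D\in\B$ which have the same passages at as many vertices as possible.

Suppose that they differ at a vertex $v\neq b$ which lies on two circuits of $\D$. There are three pairings at $v$. Since $\B$ is switchable, at least two of them keep $\D$ in $\B$, with no change at other vertices. The same holds for $\C$ and $\A$. Indeed, if $v$ lies on two circuits of $\C$, then we use a switch. Otherwise we reverse the subtrail between the two visits to $v$, and use that $\A$ is closed. So some pairing works for both, contrary to our choice.

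It follows that the two edges of each passage of $\C$ lie on one circuit of $\D$. Hence each circuit of $\C$ is contained in a circuit of $\D$. Both floodings have $d$ circuits, so their edge-sets are the same, and $\D\in\A$.
\end{proof}

Now fix one labelling $\gamma$ and a set $F$ of \emph{free} edges. The \emph{value} of a trail is the symbol $*$ if it contains a free edge, and is its weight otherwise. A trail is \emph{null} if its value is $0$. Let $z(F)$ be the minimum number of null circuits in a flooding, and call the floodings which attain it \emph{$F$-optimal}.

\begin{lemma}\label{lem:switchable}
For any set of vertices $W$ containing $b$, the floodings with the fewest null $W$-segments form a switchable family. In particular, the $F$-optimal floodings form a closed switchable family.
\end{lemma}
\begin{proof}
A switch at a vertex of $W$ does not change the segments. A switch at another vertex pairs up four trails from $W$ to that vertex. A pair forms a null segment exactly when its two values are equal and not $*$. If at least three trails have the same value other than $*$, then all three pairings give equally many null segments. Otherwise, at least two pairings give none. Either way the minimum is attained at least twice.
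\end{proof}

\begin{lemma}\label{lem:matroid}
The function $r(U)=z(\emptyset)-z(U)$ is the rank function of a matroid $M(\gamma)$ on $E(G)$. For disjoint sets $F$ and $I$, we have $r(F\cup I)=r(F)+|I|$ if and only if some $F$-optimal flooding has the edges of $I$ on distinct null circuits. In that case every $(F\cup I)$-optimal flooding is such an $F$-optimal flooding.
\end{lemma}
\begin{proof}
We have $r(\emptyset)=0$, and freeing one edge decreases $z$ by zero or one. Given $A,B\subseteq E(G)$, Lemmas~\ref{lem:lock} and~\ref{lem:switchable} give a flooding which is both $(A\cup B)$-optimal and $(A\cap B)$-optimal. Let $n(U)$ count its circuits of weight zero which avoid $U$. Then
\[
z(A)+z(B)\leq n(A)+n(B)\leq n(A\cup B)+n(A\cap B)=z(A\cup B)+z(A\cap B),
\]
so $r$ is submodular. The other statements hold because freeing $I$ destroys at most $|I|$ null circuits of a flooding, with equality exactly when the edges of $I$ are on distinct null circuits.
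\end{proof}

\section{Completing the proof}\label{sec:proof}

\subsection*{One labelling}
An \emph{instance} is a tuple $(G,\gamma,F,b)$, and here ``optimal'' means $F$-optimal. Let $X$ be a set of vertices containing $b$, and let $\gamma'$ be a shifting of $\gamma$. In this subsection, a component of $G-X$ is \emph{odd} if its vertex-set is $\gamma'$-odd and is incident with no free edge. Define
\[
\mathrm{val}(X,\gamma')=\bigl|\{e\in E(X): e\in F\text{ or }\gamma'(e)\neq0\}\bigr|+\tfrac12|\delta(X)|-\#\{\text{odd components}\}.
\]
With respect to $\gamma'$, any flooding has at most $\mathrm{val}(X,\gamma')$ non-null $X$-segments, and each non-null circuit contains one. So $d-z(F)\leq\mathrm{val}(X,\gamma')$. We call $(X,\gamma')$ \emph{tight} if equality holds. For a tight pair, every optimal flooding has the following properties.
\begin{enumerate}
\item[(S1)] Each non-null circuit has exactly one non-null segment, and each null circuit has none.
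\item[(S2)] Exactly one null segment meets each odd component, and none meets any other component of $G-X$.
\end{enumerate}

\begin{theorem}\label{thm:one}
Every tidy instance has a tight pair.
\end{theorem}

For signatures this is proved in~\cite{BGMMW}, and it falls within the scope of the work announced in~\cite{McCarty}. We need it for $\mathbb{Z}_2^k$, so we give a proof. As in~\cite{Apaths,McCarty}, we reduce to a matroid of rank one.

A passage divides its circuit into two trails, whose values we call its \emph{sides}. The sides of a passage on a null circuit are equal, and their common value is its \emph{potential}. For $v\neq b$, let $P(v)$ be the set of potentials of passages at $v$ on null circuits of optimal floodings. Shifting by $\alpha$ at $v$ translates $P(v)$ by $\alpha$. We use the following observation repeatedly.

\begin{lemma}\label{lem:side}
If a null circuit of an optimal flooding passes $v$ with potential $\alpha$, then $\alpha$ is a side of every passage at $v$ on another circuit.
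\end{lemma}
\begin{proof}
Otherwise a switch makes both circuits non-null.
\end{proof}

The next lemma lets us absorb a vertex with a unique potential into the root.

\begin{lemma}\label{lem:merge}
Suppose that $P(v)=\{0\}$, and let $G'$ be obtained by identifying $v$ with $b$. Then every flooding of $G'$ has at least $z(F)+\deg(v)/2$ null circuits.
\end{lemma}
\begin{proof}
Let $W=\{b,v\}$. The circuits of a flooding of $G'$ are trails of $G$ with ends in $W$. The floodings of $G'$ in which some trail joins $b$ to $v$ form a non-empty switchable family. By Lemma~\ref{lem:lock}, one of them is optimal for $G'$. Pair up its trails from $b$ to $v$, and insert all trails from $v$ to $v$ into one pair. This gives a flooding of $G$ with those trails as its $W$-segments. So it suffices to bound the minimum number of null $W$-segments in a flooding of $G$.

Let $e$ be an edge at $v$ on a null circuit of an optimal flooding. By locking, some $(F\cup\{e\})$-optimal flooding $\C$ attains that minimum. By Lemma~\ref{lem:matroid}, $\C$ is optimal and has a null circuit $Z$ through $v$. Since $P(v)=\{0\}$, all $W$-segments of a null circuit in an optimal flooding are null.

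We claim that each non-null circuit $C$ of $\C$ has only one non-null segment. Suppose that $C$ has a non-null segment $L$ from $v$ to $v$. Moving $L$ from $C$ to $Z$ makes $Z$ non-null. So the rest of $C$ is null, the new flooding is optimal, and all other segments of $C$ are null. If there is no such $L$ and $C$ visits $v$, then the sides of its passages at $v$ are the values of its first and last segments. One of these is $0$ by Lemma~\ref{lem:side}. This proves the claim. Thus at most $d-z(F)$ of the $d+\deg(v)/2$ segments are non-null.
\end{proof}

A \emph{violation} consists of an optimal flooding, passages $p$ and $p'$ at a vertex $v$ on distinct circuits, and an element $\beta\in P(v)$, so that $p$ is on a null circuit and $\beta$ is not a side of $p'$. We will show that violations do not exist. First we show that this is enough.

\begin{lemma}\label{lem:conditional}
Let $G$ be tidy. Suppose that no instance on $G$, or on a graph obtained from $G$ by identifying vertices with $b$, has a violation. Then every instance on $G$ has a tight pair.
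\end{lemma}
\begin{proof}
We use induction on $|V(G)|$. Replace $F$ by its closure in $M(\gamma)$. This does not change $z(F)$ or decrease $\mathrm{val}$, so it is enough to find a tight pair for the new instance. Now every edge outside $F$ lies on a null circuit of some optimal flooding.

Suppose that $|P(v)|=1$ for some $v$. Shift so that $P(v)=\{0\}$, and identify $v$ with $b$. The new instance is tidy, so it has a tight pair $(X,\gamma')$. By Lemma~\ref{lem:merge}, $\mathrm{val}(X,\gamma')\leq d-z(F)$. Hence $(X\cup\{v\},\gamma')$ is tight for $G$.

So we may assume that no set $P(v)$ is a singleton, and we take $X=\{b\}$. Floodings can be chosen independently on the components of $G-b$. Therefore it suffices to prove the following: if $Y$ is the vertex-set of a component which contains a vertex $v$ with $|P(v)|\geq2$, then optimal floodings have exactly one null circuit meeting $Y$, and $Y$ is odd after shifting inside $Y$.

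As there is no violation, $v$ is incident with no free edge, and no optimal flooding has two null circuits through $v$. The first fact shows that each neighbour $w\neq b$ of $v$ has $P(w)\neq\emptyset$, and so $|P(w)|\geq 2$. Thus both facts hold throughout $Y$. By Lemma~\ref{lem:matroid}, the edges at each vertex of $Y$ are pairwise parallel non-loops of $M(\gamma)/F$. So $E(Y)\cup\delta(Y)$ has rank one in $M(\gamma)/F$, and each optimal flooding has exactly one null circuit meeting $Y$.

Some vertex of $Y$ has degree at least four, as otherwise $Y$ lies on a single fixed circuit and its potentials are unique. Let $v$ be any such vertex. By (T1) there are four edge-disjoint paths from $v$ to $b$. They form two circuits, and splicing in the remaining edges gives a flooding with at least two circuits through $v$. Such floodings form a switchable family, since one of the two switches keeps two given visits to $v$ on distinct circuits. Lock this family with the $(F\cup\{e\})$-optimal floodings, where $e$ is an edge at $v$. We obtain an optimal flooding with a null circuit and another circuit through $v$. There is no violation, so $|P(v)|=2$.

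If $e=uw\in E(Y)$ and $u$ has degree two, then $P(u)+\gamma(e)\subseteq P(w)$. Using (T2) and the connectivity of $Y$, it follows that the sets $P(v)$ for $v\in Y$ are all translates of one set $\{0,g\}$. Shift so that they all equal $\{0,g\}$. Every edge of $E(Y)\cup\delta(Y)$ lies on a null circuit of an optimal flooding, so its weight is now $0$ or $g$. In an optimal flooding, exactly $|\delta(Y)|/2-1$ of the circuits meeting $Y$ have weight $g$. So $Y$ is odd.
\end{proof}

\begin{lemma}\label{lem:violation}
No instance has a violation.
\end{lemma}
\begin{proof}
A violation at $v$ gives one at $v^\circ$ in the expansion. So suppose that there is a subquartic instance with a violation, and choose one with the fewest non-root vertices of degree four. Let $\C$, $v$, and $\beta$ be as in the definition. Let $\D$ be an optimal flooding with a null circuit whose passage $q$ at $v$ has potential $\beta$.

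By Lemma~\ref{lem:side}, the four sides of $\C$ at $v$ are $\alpha,\alpha,\alpha,c$, none of which is $\beta$. (Possibly $c=\alpha$ or $c=*$.) Both switches of $\C$ at $v$ are therefore optimal and give violations. So we may assume that $\C$ and $\D$ have the same passages $q,q'$ at $v$. Let $H$ be obtained by splitting $v$ into two vertices of degree two, which we also call $q$ and $q'$. Floodings of $H$ are floodings of $G$, so $\C$ and $\D$ are optimal for $H$.

\begin{claim}
The graph $H$ satisfies {\rm(T1)}.
\end{claim}
\begin{proof}
Suppose that $b\notin S$, that $|\delta_H(S)|=2$, and that $S$ contains a vertex $w$ of degree four. Both $\C$ and $\D$ traverse $E(S)\cup\delta(S)$ as a single subtrail, and either subtrail can be substituted for the other without changing the edge-set of any circuit. Also $S$ does not contain both $q$ and $q'$, which are on distinct circuits of $\C$.

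If $q\notin S$, substitute the subtrail of $\C$ into $\D$. The potential at $q$ is still $\beta$. If $q\in S$, substitute the subtrail of $\D$ into $\C$. The sides at $q'$ do not change. So if the circuit of $\C$ through $q$ is null, we still have a violation. If it is not null, then the circuit through $q'$ is null with potential $\alpha$. One side at $q$ is then still $\alpha$ by Lemma~\ref{lem:side}, so the other is still $c$, and again we have a violation. In all cases $\C$ and $\D$ now agree at $w$. Splitting $w$ gives a smaller instance with a violation, a contradiction.
\end{proof}

Subdivide edges so that $H$ is tidy. By our minimal choice and Lemma~\ref{lem:conditional}, $H$ has a tight pair $(X,\gamma')$. By shifting $\gamma$ at $v$ beforehand, we may assume that $\gamma'$ involves no shift at $q$. We compute values of segments with $\gamma'$; the sides at $q$ are the same for $\gamma$ and $\gamma'$. Let $C$ be the circuit of $\C$ through $q$.

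If $q\in X$, then (S1) shows that $\beta=0$ and that $0$ is a side of $C$ at $q$, a contradiction. So by (S1) and (S2) applied to $\D$, the vertex $q$ lies in an odd component $Y$, say with weights in $\{0,g\}$, and $\beta\in\{0,g\}$. By (S1), one side of $C$ at $q$ is in $\{0,g\}$. This side is not $\beta$, so it is $\beta+g$, and $g\neq0$. Note that non-null segments meeting $Y$ have value $g$.

\smallskip\noindent\emph{Case 1:} The circuit $C$ is null.\smallskip

Then $\alpha=\beta+g$, and the sides of $\C$ at $q'$ are $\alpha$ and $c$. By (S1) and (S2), every circuit of $\C$ which meets $Y$ has just one segment meeting $Y$, and its other segments are null. Apart from $C$, these circuits have value $g$. The circuit through $q'$ does not have value $g$, since $c\neq\beta$. So it avoids $Y$.

Replace the segments of $\C$ which meet $Y$ by those of $\D$. The result is an optimal flooding, with a null circuit of potential $\beta$ at $q$. The circuit through $q'$ is unchanged. This contradicts Lemma~\ref{lem:side} in $G$.

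\smallskip\noindent\emph{Case 2:} The circuit $C$ is not null.\smallskip

Then the circuit of $\C$ through $q'$ is null with potential $\alpha$. The sides of $C$ at $q$ are $\beta+g$ and some $y\neq\beta$, and one of them is $\alpha$. So the value of $C$ is not $g$. Hence $C$ contains the null segment meeting $Y$, and its non-null segment avoids $Y$. Let $f\in\delta(Y)$ be the edge by which $C$ leaves $Y$ towards that segment. Again each circuit of $\C$ has at most one segment meeting $Y$. Outside $Y$, the edge $f$ is continued to $b$ by a non-null trail, and every other edge of $\delta(Y)$ by a null (possibly empty) trail. The null circuit through $q'$ avoids $Y$.

Consider the graph with edges $E(Y)\cup\delta(Y)$, where all ends outside $Y$ are identified to a root. Let $\A$ be the family of its floodings in which every null circuit contains $f$. Let $\B$ be the family of its floodings with no null segment when we shift by $\beta+g$ at $q$ and cut at $q$ and the root. These families are non-empty because of $\C$ and $\D$, respectively. By Lemmas~\ref{lem:lock} and~\ref{lem:switchable} they have a common member. It has a null circuit because $Y$ is odd. That circuit is unique, contains $f$, and passes $q$ with potential $\beta$.

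Substitute this flooding into $\C$. All circuits meeting $Y$ remain non-null, so the result is optimal. The sides at $q$ are now $\beta$ and $y+g$, where $*+g=*$. Neither is in $\{\beta+g,y\}-\{*\}$, so neither is $\alpha$. This again contradicts Lemma~\ref{lem:side} in $G$.
\end{proof}

Lemmas~\ref{lem:conditional} and~\ref{lem:violation} prove Theorem~\ref{thm:one}.

\subsection*{Two labellings}
Write $z_i$ for the function $z$ of $\gamma_i$, and $r_i$ for the rank function of $M(\gamma_i)$. The next lemma does not need $G$ to be tidy.

\begin{lemma}\label{lem:intersection}
We have $\nu(G,\gamma_1,\gamma_2,b)=d-\max\bigl(z_1(U_1)+z_2(U_2)\bigr)$, where the maximum ranges over all partitions $(U_1,U_2)$ of $E(G)$, with empty parts allowed.
\end{lemma}
\begin{proof}
No circuit avoids both $U_1$ and $U_2$. So every flooding has at least $z_1(U_1)+z_2(U_2)$ circuits which are not good.

By the matroid intersection theorem~\cite{Edmonds}, there are a common independent set $I$ of $M(\gamma_1)$ and $M(\gamma_2)$ and a partition $(U_1,U_2)$ with $|I|=r_1(U_1)+r_2(U_2)$. By Lemmas~\ref{lem:lock} and~\ref{lem:switchable}, some flooding is $I$-optimal for both labellings. By Lemma~\ref{lem:matroid}, it has exactly $z_i(\emptyset)$ circuits of $\gamma_i$-weight zero, and the edges of $I$ lie on distinct circuits which are zero in both labellings. So the number of its circuits which are not good is at most
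\[
z_1(\emptyset)+z_2(\emptyset)-|I|=z_1(U_1)+z_2(U_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(U_1,U_2)$ attain the maximum in Lemma~\ref{lem:intersection}. For $i=1,2$, Theorem~\ref{thm:one} gives a tight pair $(Z_i\cup\{b\},\gamma_i')$ for $(G,\gamma_i,U_i,b)$, where $b\notin Z_i$. Let $o_i$ be the number of its odd components and $O_i$ the union of their vertex-sets. Every edge incident with $O_i$ is in $U_{3-i}$. So $O_1$ and $O_2$ are disjoint, and no edge joins them.

Let $c_i(e)\in\{0,\frac12,1\}$ be the contribution of an edge $e$ to the first two terms of $\mathrm{val}(Z_i\cup\{b\},\gamma_i')$. Let $c(e)$ be $c_1(e)+c_2(e)$ minus half the number of ends of $e$ at $b$. Then
\begin{equation}\label{eq:sum}
\nu(G,\gamma_1,\gamma_2,b)=\sum_{e\in E(G)}c(e)-o_1-o_2.
\end{equation}

Consider the certificate with $X_i=Z_i-(Z_{3-i}\cup O_{3-i})$ and shiftings $\gamma_1',\gamma_2'$. Call an edge \emph{special} if it joins $Z_1\cap Z_2$ to $O_1\cup O_2$. Each of the $o_1+o_2$ odd components above is an odd component of this certificate, unless it is incident with a special edge. So $\mathrm{odd}\geq o_1+o_2-s$, where $s$ is the number of special edges. We now bound $c(e)$ from below.

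\smallskip\noindent\emph{Case 1:} Both ends of $e$ are in $X$. We show that $c(e)\geq0$, and that $c(e)\geq1$ if $e$ is expensive. If $e$ joins $X_1$ to $X_2$, then $c(e)=1$. If $e$ is a loop at $b$, say in $U_1$, then $c(e)=c_2(e)$. Otherwise both ends are in some $X_i\cup\{b\}$ and one is in $X_i$, and then $c(e)=c_i(e)$. The bound follows in each case.

\smallskip\noindent\emph{Case 2:} Exactly one end $x$ of $e=xy$ is in $X$. We show that $c(e)\geq\frac12$. If $x\neq b$, say $x\in X_1$, then either $y\notin Z_1$ and $c_1(e)=\frac12$, or $y\in Z_1\cap Z_2$ and $c_2(e)=\frac12$, or $y\in Z_1\cap O_2$ and $c_1(e)=1$. If $x=b$, say with $e\in U_1$, then $y\notin O_1$. So either $y\in Z_1$ and $c_1(e)=1$, or $y\notin Z_1\cup Z_2$ and $c_1(e)=c_2(e)=\frac12$.

\smallskip\no indent\emph{Case 3:} No end of $e$ is in $X$. Then $c(e)\geq0$. If $e$ is special, say with an end in $O_1$, then $c_1(e)=\frac12$, and $c_2(e)\geq\frac12$ because $e\in U_2$. So $c(e)\geq1$.

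\smallskip
Thus $\sum_e c(e)\geq\mathrm{ex}+\frac12|\delta(X)|+s$. Equation~\eqref{eq:sum} gives $\nu(G,\gamma_1,\gamma_2,b)\geq\mathrm{ex}+\frac12|\delta(X)|-\mathrm{odd}$, and Lemma~\ref{lem:easy} finishes the proof.
\end{proof}

\section{Corollaries}\label{sec:cor}

\subsection*{Odd trails and regular digraphs}

\begin{proof}[Proof of Corollary~\ref{cor:trails}]
The conditions are necessary. For the converse, identify $s$ and $t$ to a root. Let $\gamma_1$ give every edge weight $1$, and let $\gamma_2(e)$ be the number of ends of $e$ at $s$, modulo two. A circuit of a flooding is non-zero for $\gamma_2$ exactly when it is a trail from $s$ to $t$ in $G$. The edges outside $k$ edge-disjoint paths from $s$ to $t$ form cycles, which can be spliced in. So for each labelling the floodings with no zero circuit form a non-empty family. Lemmas~\ref{lem:lock} and~\ref{lem:switchable} give a flooding in both.
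\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:digraph}]
McCarty~\cite[Corollary~1.2]{McCarty} proved that every connected $2\ell$-regular graph with an odd number of vertices decomposes into $\ell$ circuits of odd length through a common vertex $b$. Apply this to the graph underlying $D$. The floodings rooted at $b$ with only odd circuits then form a non-empty closed switchable family. The floodings whose circuits are directed in $D$ also form a non-empty family. It is switchable, since one of the two switches pairs incoming arcs with outgoing arcs. Now apply Lemma~\ref{lem:lock}.
\end{proof}

\subsection*{Complexity and Karzanov's condition}
The next lemma combines a reduction of Even, Itai, and Shamir~\cite{EIS} with one of Vygen~\cite{Vygen}. We include the proof because it matters that one demand is exactly~$1$.

\begin{lemma}\label{lem:sat}
From a CNF formula with $m$ clauses one can construct, in polynomial time, a connected graph with terminals $s_0,t_0,s_1,t_1,s_2,t_2$ of degrees $1,1,m,m,\ell,\ell$, and all other degrees even, with the following properties. If the formula is satisfiable, then the edges can be partitioned into one $s_0t_0$-path, $m$ $s_1t_1$-paths, and $\ell$ $s_2t_2$-paths. If there are edge-disjoint trails with these ends and multiplicities, then the formula is satisfiable.
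\end{lemma}
\begin{proof}
We build an acyclic digraph, assuming that the formula and its clauses are non-empty. For the $i$th of the $n$ variables, take two internally disjoint directed paths from $u_{i-1}$ to $u_i$, one for each literal. For each clause $j$ containing a literal, the path of that literal has an arc $xy$ on two private internal vertices, and we add arcs $wx$ and $yc_j$. Here $w,c_1,\dots,c_m$ are new vertices. Add arcs $s_0u_0$ and $u_nt_0$, all arcs $c_jt_1$, and $m$ arcs $s_1w$. Finally, balance the in-degree and out-degree of each non-terminal by adding arcs from $s_2$ or to $t_2$. Equally many arcs of the two kinds are added, say $\ell$; note that $u_0$ needs one.

Given a satisfying assignment, route $s_0$ to $t_0$ along the false literals, and route a path $s_1wxyc_jt_1$ through a true literal of each clause. The remaining arcs form an acyclic digraph which is balanced except at $s_2$ and $t_2$. So they split into $\ell$ paths from $s_2$ to $t_2$.

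Conversely, suppose that the undirected trails exist. Take a topological order with the vertices $s_i$ first and the vertices $t_i$ last. Every initial set which separates these two triples is left by exactly $1+m+\ell$ edges. Each trail therefore crosses each such cut exactly once, so all the trails are directed. The trail from $s_0$ uses one literal path for each variable; make those literals false. Each arc $c_jt_1$ is on a trail from $s_1$, which reaches $c_j$ through arcs $xy$ and $yc_j$. The corresponding literal is true, so the formula is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
Given a signature and a set $F$ of free edges, the algorithm of~\cite{BGMMW} finds an $F$-optimal flooding in time $O(|E(G)|^5)$. This gives rank oracles for $M(\gamma_1)$ and $M(\gamma_2)$. So we can find a largest common independent set $I$, and an $I$-optimal flooding for each signature, in polynomial time. The proof of Lemma~\ref{lem:lock} turns these into a common one. Indeed, the expansion has polynomial size, and each step tests three pairings at a vertex and increases the number of vertices where the floodings agree. By the proof of Lemma~\ref{lem:intersection}, the result has the most good circuits.

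For three signatures, take the graph from Lemma~\ref{lem:sat}. Give the edges at $s_0,t_0,s_1,t_1,s_2,t_2$ the weights $000,111,100,011,010,101$, respectively, and give all other edges weight $000$. Identify the terminals to a root. A circuit of a flooding has weight $111$ exactly when it joins some $s_i$ to $t_i$. So a flooding with all weights $111$ exists if and only if the formula is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:karzanov}]
Let the triangles be $s_0s_1t_1$ and $t_0s_2t_2$, joined by the edge $s_0t_0$. The maximal stable sets of $H$ are the eight edges of its bipartite complement. Three pairwise intersecting edges of a bipartite graph share a vertex, so Karzanov's condition holds.

Take the graph from Lemma~\ref{lem:sat}. If the formula is satisfiable, then there is a packing of $1+m+\ell$ paths. Conversely, in a packing of that size, the number of paths ending at each terminal equals its degree. The first triangle contains $2m+1$ ends, an odd number, so some path joins the two triangles. That path joins $s_0$ to $t_0$ and uses up both of these terminals. The others are therefore $m$ paths from $s_1$ to $t_1$ and $\ell$ paths from $s_2$ to $t_2$. By Lemma~\ref{lem:sat}, the formula is satisfiable.
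\end{proof}

\end{document}
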